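\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\cl}{\operatorname{cl}}

\title{Enumerating Constrained Non-crossing Minimally Rigid Frameworks in Constant Amortized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $N$ non-crossing generically minimally rigid frameworks that contain a prescribed set of bars on $n$ points can be enumerated without repetitions in $O(N+n^4)$ time and polynomial space, each framework being given by its difference from the previous one. Constant time per framework is optimal. The earlier bounds were $O(n^3)$ per framework, and $O(n^2)$ when no bar is prescribed. The algorithm is deterministic on a real RAM, and has a Monte Carlo implementation on a word RAM with $O(\log(n+N))$-bit words. A deterministic implementation with $O(\log n)$-bit words writes every framework in full in $O(nN+n^5)$ total time.
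\end{abstract}

\section{Introduction}

A graph on $n$ vertices is a \emph{Laman graph} if it has $2n-3$ edges and no set of $k\ge2$ vertices induces more than $2k-3$ of them. These are the graphs whose generic bar-and-joint realizations in the plane are minimally rigid \cite{Laman,GSS}. Let $P$ be a set of $n\geq3$ points in the plane, no three collinear. A \emph{non-crossing Laman framework} is a Laman graph on $P$ whose edges, drawn as segments, do not cross. It is \emph{$F$-constrained} if it contains a given set $F$ of segments. We write $\mathcal L$ for the set of these frameworks and $N=|\mathcal L|$. Our problem is to list $\mathcal L$.

\medskip
\noindent{\bf Novelty.}\hspace{1em}
Avis, Katoh, Ohsaki, Streinu and Tanigawa \cite{AKOST2} list $\mathcal L$ in $O(n^3)$ time per framework. For $F=\emptyset$, Katoh and Tanigawa \cite{KT} achieve $O(n^2)$, the best bound known to us. We obtain $O(1)$ amortized time per framework for every $F$, plus an additive $O(n^4)$ (Theorem~\ref{thm:main}). As is usual for such bounds \cite{STU,Uno15}, the algorithm changes a current edge set by single insertions and deletions, and signals whenever this set is a new framework. All changes are counted in the running time.

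The constant bound uses arithmetic on a rigidity matrix. This is done either exactly, on the real RAM, or modulo a random prime of $O(\log(n+N))$ bits. Without this arithmetic we obtain $O(n)$ time per framework, which is optimal if the frameworks are written in full. The price is space: we use $O(n^5)$, against $O(n^2)$ in \cite{AKOST2}.

\medskip
\noindent{\bf Historical Perspective.}\hspace{1em}
The first algorithms, \cite{AKOST1} for $F=\emptyset$ and \cite{AKOST2} for general $F$, apply the reverse search of Avis and Fukuda \cite{AF} to a graph of edge exchanges. The second introduced the idea of completing each framework to a canonical triangulation and using the rigidity matroid inside it. Katoh and Tanigawa \cite{KT}, building on the lexicographic triangulations of Bespamyatnikh \cite{Bes}, group non-crossing graphs by their canonical triangulation. Each group consists of the subgraphs of a triangulation that contain a certain minimal representative set. Our Lemma~\ref{lem:T} and Theorem~\ref{thm:partition} are a version of their decomposition, proved here for the order that we need.

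\medskip
\noindent{\bf Related previous works.}\hspace{1em}
Spanning trees of a graph can be listed in constant amortized time \cite{STU}, and Uno \cite{Uno99} gave amortized algorithms for the bases of a matroid. Lemma~\ref{lem:bases} is a result of this kind, and its proof uses his push-out amortization \cite{Uno15}. The rotating ray of Lemma~\ref{lem:apex} is familiar from visibility graph algorithms \cite{OW}.

These tools do not suffice, since $\mathcal L$ is not the set of bases of a matroid and a group may be very small. For points in convex position every group is a single framework. Two new ingredients control the cost of passing between groups. The first is a counting theorem (Theorem~\ref{thm:count}): a subproblem whose unsettled part has rank $\kappa$ has $2^{\Omega(\kappa)}$ times more solutions than its data has entries. Any overhead polynomial in $\kappa$ is therefore free. The second is an output-sensitive method for finding the pairs of bars that can be added together (Lemma~\ref{lem:pairs}).

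\medskip
\noindent{\bf Motivating application.}\hspace{1em}
In \cite{AKOST2} the members of $\mathcal L$ are candidate trusses for the design of compliant mechanisms, and $F$ is the set of bars fixed by the designer. Our result says that generating the candidates costs asymptotically no more than inspecting them. We have made no attempt to keep the constants small.

\section{Preliminaries}

We assume that the points have distinct $x$-coordinates, which a small shear ensures, and that orientations and coordinate comparisons take constant time. A \emph{segment} joins two points of $P$. It \emph{enters} a triangle if it meets its interior. A triangle is \emph{empty} if no point of $P$ lies in its interior. For a non-crossing set $J$, a segment is \emph{$J$-free} if it crosses no edge of $J$.

The Laman graphs on $P$ are the bases of the \emph{rigidity matroid}, which is represented by the rigidity matrix with indeterminate coordinates. Independence and rank refer to this matroid, and $\cl$ is its closure. A graph is \emph{rigid} if its closure contains all pairs of its vertices. We use the following standard facts \cite{GSS}.

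\begin{fact}\label{fact:rigid}
A rigid graph with at least three vertices is $2$-connected. The union of two rigid graphs with at least two common vertices is rigid. A circuit minus any edge is rigid on the same vertices. Every wheel, including $K_4$, is a circuit.
\end{fact}

Thus a family of triangles connected through common sides is rigid, and every triangulation of $P$ has full rank. Also, the ends of an edge of $\cl(J)$ lie in a rigid subgraph of $J$. We assume that $F$ is non-crossing and independent, since otherwise $\mathcal L$ is empty.

\begin{lemma}\label{lem:cross}
Let $J$ be non-crossing. If two $J$-free segments $xy,x'y'\in\cl(J)$ cross, then $x,y,x',y'$ lie in one rigid subgraph of $J$.
\end{lemma}
\begin{proof}
Neither segment is in $J$, so there are rigid $2$-connected subgraphs $R\ni x,y$ and $R'\ni x',y'$ of $J$. If they share two vertices we are done. Otherwise we may assume that their common vertex, if any, is neither $x$ nor $y$. Take an $x$--$y$ path in $R$ avoiding that vertex, and an $x'$--$y'$ path in $R'$. Closing the paths by $xy$ and $x'y'$ gives two closed polygons that meet only in a single crossing, which is impossible.
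\end{proof}

The \emph{tableau} of a base $B$ of a represented matroid has a row for each element of $B$ and a column for each other element. A column holds the coordinates of its element in the basis $B$. The set $(B-R)\cup S$ is a base if and only if the minor on rows $R$ and columns $S$ is non-zero. Zero columns are loops and zero rows are coloops. Removing a row contracts its element, and removing a column deletes its element. A \emph{pivot} exchanges a row and a column with a non-zero common entry, in time proportional to the size of the tableau.

\section{Constrained Non-crossing Laman Frameworks}

Order the segments by the $x$-coordinate of the left endpoint, breaking ties by slope. We write $f\prec g$ if $f$ is \emph{earlier} than $g$. Of two crossing segments, the earlier contains the leftmost of the four endpoints. An edge of a triangulation is \emph{movable} if its two triangles form a convex quadrilateral whose other diagonal, the \emph{flip} of the edge, is later. The \emph{weight} of a triangulation is the sum of the positions of its edges in $\prec$.

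\begin{definition}
For a non-crossing set $J$, let $T(J)$ be the set of $J$-free segments that are crossed by no later $J$-free segment.
\end{definition}

\begin{lemma}\label{lem:T}
$T(J)$ is the only triangulation containing $J$ whose movable edges all belong to $J$, and it is the heaviest triangulation containing $J$. Moreover:
\begin{itemize}
\item[(a)] if $J\subseteq J'$, every $J'$-free edge of $T(J)$ belongs to $T(J')$;
\item[(b)] a $J$-free segment $f\notin J$ is outside $T(J)$ if and only if it is movable in $T(J+f)$.
\end{itemize}
\end{lemma}
\begin{proof}
A heaviest triangulation containing $J$ has no movable edge outside $J$. Let $T\supseteq J$ be any triangulation with this property, and suppose that a $J$-free segment $g$ crosses an earlier edge of $T$. Let $a$ be the leftmost endpoint of an edge crossed by $g$. It is the leftmost vertex of all the triangles entered by $g$.

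Take a maximal run $ab_1,\dots,ab_k$ of edges crossed consecutively by $g$. Let $ab_0b_1$ and $ab_kb_{k+1}$ be the triangles entered just before and just after it. The line of $g$ separates $a$ from $b_1,\dots,b_k$, while $b_0$ and $b_{k+1}$ lie on this line or on the side of $a$. Choose $b_i$, $1\le i\le k$, farthest from the line. Then $ab_{i-1}b_ib_{i+1}$ is convex, so $ab_i$ is movable. But $ab_i\notin J$ because $g$ crosses it, a contradiction. Hence $T\subseteq T(J)$, and equality holds because $T(J)$ is non-crossing.

Part (a) follows from the definition. In (b), if $f$ is movable, its flip is a later $J$-free segment crossing it. If not, all movable edges of $T(J+f)$ are in $J$, so $T(J+f)=T(J)$.
\end{proof}

\begin{definition}
A set $A$ of segments disjoint from $F$ is \emph{reduced} if $F\cup A$ is non-crossing and independent, and every edge of $A$ is movable in $T(F\cup A)$. Its \emph{block} $\mathcal B(A)$ is the set of Laman graphs $L$ with $F\cup A\subseteq L\subseteq T(F\cup A)$.
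\end{definition}

\begin{thm}\label{thm:partition}
The blocks are non-empty and partition $\mathcal L$. Every subset of a reduced set is reduced.
\end{thm}
\begin{proof}
Blocks are non-empty because triangulations have full rank. For $L\in\mathcal L$, let $A$ be the set of movable edges of $T(L)$ outside $F$. Then $A\subseteq L$ and $T(L)=T(F\cup A)$ by Lemma~\ref{lem:T}, so $A$ is reduced and $L\in\mathcal B(A)$. Conversely, $L\in\mathcal B(A)$ gives $T(L)=T(F\cup A)$, which determines $A$.

Finally, let $f\in A'\subseteq A$ with $A$ reduced. The flip of $f$ in $T(F\cup A)$ is later than $f$ and is $(F\cup A'-f)$-free. By Lemma~\ref{lem:T}(b), $f$ is movable in $T(F\cup A')$.
\end{proof}

The reduced sets thus form a \emph{search tree} with root $\emptyset$, in which the parent of $A$ is obtained by removing its latest edge $e_A$. We regard $e_\emptyset$ as earlier than every segment.

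Fix a reduced set $A$ and put $I=F\cup A$; ``free'' now means $I$-free. A triangle of $T(I)$ is \emph{finished} if it has a side earlier than $e_A$. A triangulation is \emph{admissible} if it contains $I$ and all finished triangles.

\begin{lemma}\label{lem:finished}
\begin{itemize}
\item[(a)] No free segment later than $e_A$ enters a finished triangle.
\item[(b)] All admissible triangulations have the same edges earlier than $e_A$, with the same incident triangles.
\item[(c)] If $S$ is non-crossing and each of its segments is in $T(I)$ or is free and later than $e_A$, then $T(I\cup S)$ is admissible.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $a$ be the leftmost vertex of a finished triangle and $ab\prec ac$ its sides at $a$. Then $ab\prec e_A$, and $ac\preceq e_A$ because $e_A$ does not enter the triangle. A free segment entering the triangle either crosses $ab$ or $ac$, or leaves $a$ between them. In both cases it is earlier than $ac$, in the first case by the definition of $T(I)$.

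(b) Let $f\prec e_A$ be a segment outside $T(I)$. At its left endpoint it enters a triangle of $T(I)$. This triangle has a side earlier than $f$, so it is finished, and $f$ is in no admissible triangulation. The edges of $T(I)$ earlier than $e_A$ have only finished incident triangles.

(c) This follows from (a) and Lemma~\ref{lem:T}(a).
\end{proof}

Let $G=G(A)$ be the set of segments outside $\cl(I)$ that lie in some admissible triangulation. Those in $T(I)$ are \emph{legal}. The others are \emph{illegal}; they are exactly the free segments later than $e_A$ that lie outside $T(I)\cup\cl(I)$. Two segments $e,f\in G$ are \emph{parallel} if $f\in\cl(I+e)$, and \emph{compatible} if they are neither parallel nor crossing. Lemmas~\ref{lem:T} and~\ref{lem:finished} give the following description of the children of $A$.

\begin{fact}\label{fact:child}
For $e\succ e_A$, the set $A+e$ is reduced if and only if $e$ is illegal and, when $A\ne\emptyset$, $e_A$ is movable in $T(I+e)$. In that case $G(A+e)$ consists of the segments of $G$ that are compatible with $e$ and either are later than $e$ or belong to $T(I+e)$.
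\end{fact}

An illegal segment $f$ is movable in $T(I+f)$. We denote its quadrilateral there by $Q(f)$, and call the four sides of $Q(f)$ and the flip of $f$ the \emph{partners} of $f$.

Join two unfinished triangles of $T(I)$ if they share a side that is not in $I$. A \emph{cell} is the union of a connected class of at least two triangles. Each class is bounded by edges of $I$, hull edges and sides of finished triangles. Hence every admissible triangulation triangulates each cell and agrees with $T(I)$ elsewhere. Let $\Gamma$ be the set of sides of triangles in cells, over all admissible triangulations, and put
\[
\kappa=\kappa(A)=\operatorname{rank}(I\cup\Gamma)-|I| .
\]
The algorithm never computes $\Gamma$ or $\kappa$.

Choose any $B\in\mathcal B(A)$. We call the segments of $G-B$ \emph{columns}. An edge $x\in B-I$ is a \emph{row} if $x\in\cl((I\cup G)-x)$, and is \emph{forced} otherwise. These are the columns, the non-zero rows and the zero rows of the tableau of $B-I$ in the rigidity matroid restricted to $I\cup G$ and contracted by $I$.

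\begin{lemma}\label{lem:cell}
Let $T'$ be admissible.
\begin{itemize}
\item[(a)] $T'-\Gamma=T(I)-\Gamma$ and $\Gamma\subseteq\cl(T'\cap\Gamma)$.
\item[(b)] If $x$ is a row outside $\Gamma$, then $T'-x$ has full rank.
\item[(c)] Illegal segments and their partners belong to $\Gamma$. A partner outside $\cl(I)$ is a row or a column.
\end{itemize}
\end{lemma}
\begin{proof}
The triangles of $T'$ in a cell form a rigid graph on the vertices of the cell, which gives (a). By (a), $(I\cup G)-x\subseteq\cl(T'-x)$, which gives (b).

For (c), the flip of an illegal $f$ is free, is later than $e_A$, and enters both triangles of $Q(f)$. These triangles are therefore unfinished, and they lie in a cell. So $f$ and its partners lie in $\Gamma$ and in $G\cup\cl(I)$. They form a circuit $K_4$, so none of them is forced.
\end{proof}

Let $r=r(A)$ be the number of rows. Let $s=s(A)$ be the number of sets $S$ of at most two columns, including the empty set, such that $I\cup S$ is non-crossing and independent. Our algorithm will spend $O((\kappa+1)^3(r+1)s)$ time at $A$, apart from listing the block. The next theorem pays for this.

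\begin{thm}\label{thm:count}
For any choice of the bases $B$,
\[
\sum_{A\ \mathrm{reduced}}(\kappa(A)+1)^3\,(r(A)+1)\,s(A)=O(N).
\]
\end{thm}

The proof rests on two lemmas. Let $\mathcal L(A)$ be the set of frameworks that contain $I$ and lie in some admissible triangulation.

\begin{lemma}\label{lem:many}
There is an absolute constant $\beta>0$ such that
\[
(r+1)s=O\big((\kappa+1)^4\,2^{-\beta\kappa}\,|\mathcal L(A)|\big).
\]
\end{lemma}

\begin{lemma}\label{lem:few}
For each $L\in\mathcal L$ and $k\geq0$, at most $k+1$ reduced sets $A$ satisfy $L\in\mathcal L(A)$ and $\kappa(A)\le k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By the two lemmas, the sum is at most a constant times $N\sum_{k\ge0}(k+1)^8\,2^{-\beta k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Consider the pairs $(S,x)$ in which $S$ is counted by $s$, and $x$ is either a row outside $\Gamma$ or a dummy symbol. At most $\kappa$ rows lie in $\Gamma$, so there are at least $(r+1)s/(\kappa+1)$ such pairs. For each pair we construct $\Omega(2^{\beta\kappa})$ frameworks $L\in\mathcal L(A)$ with
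\[
S\subseteq L,\qquad x\notin L,\qquad |L-B|\le3\kappa+3 .
\]
Since $S\subseteq L-B$, and $x\in B-L$ unless it is the dummy, each $L$ arises from $O((\kappa+1)^3)$ pairs. The lemma then follows.

Let $T'=T(I\cup S)$. Extend $I\cup S$ to a base $L_0\subseteq T'-x$ greedily, using first $T'\cap\Gamma$, then $(B\cap T')-x$, and then the rest of $T'-x$. This is possible by Lemma~\ref{lem:cell}(b). By Lemma~\ref{lem:cell}(a), the set $Z_0$ added in the first stage has between $\kappa-2$ and $\kappa$ edges, and $|B-T'|\le\kappa$. So the last stage adds at most $\kappa+1$ edges, and $|L_0-B|\le2\kappa+3$. All the frameworks constructed below have at most $\kappa$ edges outside $L_0$.

For each $z\in Z_0$ choose a quadrilateral $Q_z$ formed by two triangles of $T'$ in a cell, one of which has $z$ as a side, and whose common side $d_z$ is not in $I$. A quadrilateral is chosen at most five times, and it shares a triangle with at most four others. Discard the at most ten edges $z$ with $d_z\in S$. Of the rest we can keep at least $(\kappa-12)/25$ whose quadrilaterals have no common triangles.

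\smallskip
\emph{Case 1: for at least half of the kept edges, $Q_z$ is convex and $d_z\in L_0$.}
Let $Z$ be the set of these diagonals $d_z$. For $Z'\subseteq Z$, flipping the edges of $Z'$ gives an admissible triangulation $T''$. By Lemma~\ref{lem:cell}(b), $L_0-Z'$ extends to a base $L\subseteq T''-x$. Since $L\cap Z=Z-Z'$, we obtain $2^{|Z|}$ different frameworks.

\smallskip
\emph{Case 2: for at least half of the kept edges, $Q_z$ is non-convex or $d_z\notin L_0$.}
To each such $z$ assign a circuit $R_z\ni z$. If $Q_z$ is convex, take the $K_4$ on its vertices. Otherwise its reflex vertex is interior to the convex hull of $P$, and we take the wheel of $T'$ centred there; this wheel contains all five edges of the two triangles. Different non-convex quadrilaterals have different reflex vertices, as they share no triangle.

An edge of $T'$ lies in at most four of these wheels and at most two of these copies of $K_4$. So the relation $z\in R_{z'}$ has in-degree at most $6$, and its underlying graph is $13$-colourable. Let $Z$ be a largest colour class. Then $R_z\cap Z=\{z\}$ for all $z\in Z$.

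Let $H$ consist of $T'-Z$ and the second diagonals of the convex $Q_z$ with $z\in Z$. It contains every $R_z-z$, so it has full rank. Extend $L_0-Z$ to a base by adding $|Z|$ edges of $H$; none of them is in $L_0$. From the added edges remove $x$, if present, and one edge of each crossing pair. Crossing pairs are the two diagonals of one quadrilateral, so a set $J$ with $|J|\ge(|Z|-1)/2$ remains. Since $d_z\notin L_0$ for the convex $Q_z$, the set $L_0\cup J$ lies in an admissible triangulation. For each $J'\subseteq J$, extend $(L_0-Z)\cup J'$ to a base $L$ using edges of $Z$. Since $L\cap J=J'$, we obtain $2^{|J|}$ different frameworks.

\smallskip
In both cases the exponent is at least $\kappa/1300-O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
If $L\in\mathcal L(A)$, then $T(L)$ is admissible for $A$. By Lemma~\ref{lem:finished}(b), $A-e_A$ is the set of movable edges of $T(L)$ that are outside $F$ and earlier than $e_A$. Thus $A$ is determined by $L$ and $e_A$.

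Now let $L\in\mathcal L(A)\cap\mathcal L(A')$ with $e_A\prec e_{A'}$, and put $I'=F\cup A'$. The edges of $A$ lie in $L$ and are earlier than $e_{A'}$, so $I\subseteq T(I')-e_{A'}$ by Lemma~\ref{lem:finished}(b). The flip of $e_{A'}$ in $T(I')$ is therefore $I$-free, and $e_{A'}\notin T(I)$. As $e_{A'}\in L-I$, it is illegal for $A$, and so it lies in the set $\Gamma$ of $A$. For different $A'$ these are different edges of the independent set $L$. Hence $\kappa(A)$ is at least the number of such sets $A'$, and the lemma follows.
\end{proof}

\section{Algorithm}

The algorithm traverses the search tree depth first (Figure~\ref{fig:alg}). In this section an arithmetic operation costs one unit until we discuss machine models in Theorem~\ref{thm:main}.

Let $f=ab$ be a $J$-free segment with left endpoint $a$, and fix a side of $f$. The \emph{apex} of $f$ for $J$ on that side is the third vertex of the incident triangle of $T(J+f)$, provided that this vertex exists and lies to the right of $a$. Otherwise the apex is undefined. Thus $f$ is movable in $T(J+f)$ if and only if both apexes are defined and the segment joining them crosses $f$.

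At a node $A$ we store the following data.
\begin{itemize}
\item The tableau on the rows and columns of some $B\in\mathcal B(A)$. Forced edges are only kept in the current output set.
\item The rows and columns sorted by $\prec$, and sorted by angle around each of their endpoints.
\item For each row and column, whether it is legal; and for each of its endpoints $v$, a label of the connected component of $v$ in $(P,I)$, and the first edge of $I$, if any, met when the segment turns clockwise about $v$.
\item The apexes of each illegal segment for $I$, and those of $e_A$ for $I-e_A$.
\end{itemize}
Whether two stored segments are parallel can be read from the tableau in $O(r+1)$ time, a row being regarded as a unit vector.

\begin{figure}[t]
\hrule\smallskip
{\bf Procedure} $\mathrm{Visit}(A)$
\smallskip\hrule
\begin{enumerate}
\item Report $\mathcal B(A)$ by listing the bases of the tableau restricted to the legal columns.
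\item Find all compatible pairs of columns.
\item For each illegal $e$ such that $A+e$ is reduced, build the data of $A+e$ and call $\mathrm{Visit}(A+e)$.
\end{enumerate}
\hrule
\caption{The call $\mathrm{Visit}(\emptyset)$ reports every member of $\mathcal L$ once.}
\label{fig:alg}
\end{figure}

The three steps rely on the following three lemmas.

\begin{lemma}\label{lem:bases}
The $M$ bases of a matroid given by a $p\times q$ tableau can be reported in $O(M+(p+1)(q+1))$ time.
\end{lemma}

\begin{lemma}\label{lem:pairs}
All compatible pairs of columns can be found in $O((\kappa+1)^3(r+1)s)$ time.
\end{lemma}

\begin{lemma}\label{lem:apex}
After $O(n^4)$ preprocessing of $P$, the apexes of $f$ for $J+e$ can be computed in $O(1)$ time from its apexes for $J$, whenever $J+e+f$ is non-crossing and $e\neq f$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bases}]
We remove zero rows and columns, here and in every recursive call. If nothing remains there is one base. So let $p,q\geq1$, and call $pq$ the \emph{size} of the tableau.

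There are at least $pq/4$ bases. Indeed, a non-zero entry $(i,j)$ gives a base by one exchange. For a zero entry $(i,j)$, choose non-zero entries $(i,j')$ and $(i',j)$; the minor on rows $i,i'$ and columns $j,j'$ is then non-zero. Each base arises from at most four entries.

For an element $x$, let $u$ and $v$ be the numbers of other elements parallel to $x$ and in series with $x$. Both classes are found in $O(pq)$ time. Contracting $x$ leaves size $(p-1)(q-u)$, and deleting $x$ leaves size $(p-v)(q-1)$. Call $x$ \emph{good} if $u\le q/10$ and $v\le p/10$. If $x$ is good, $p,q\ge2$ and $p+q\ge6$, the two sizes sum to at least
\[
0.9\,(2-1/p-1/q)\,pq\ \ge\ 1.1\,pq .
\]
In this case we recurse on both minors, each obtained by at most one pivot.

There are fewer than ten parallel classes with $u>q/10$, and fewer than ten series classes with $v>p/10$. So after trying at most twenty elements we either find a good one, or partition the ground set into at most twenty parts, each inside a parallel or a series class. Such a partition also exists if $p=1$, $q=1$ or $p+q\le5$. In these cases the call is a leaf and we list the bases directly.

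A base contains at most one element of each parallel part and omits at most one element of each series part. Exchanging two elements of a part is an automorphism. Hence whether such a set is a base depends only on which parts have an element chosen or omitted. There are $O(1)$ such patterns, each tested by a minor of bounded order. The bases with one pattern form a product of at most twenty lists, and nested loops report them in constant amortized time.

Every call costs time proportional to its size, plus the number of its bases if it is a leaf. Summing the displayed inequality over the internal calls shows that their total size is at most ten times that of the leaves. The leaves have total size at most $4M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Let $C$ consist of the columns and of those rows that are partners of illegal segments. By Lemma~\ref{lem:cell}(c) it contains at most $\kappa$ rows, so it has $O((\kappa+1)^2s)$ compatible pairs. We find all of them. A partner is in $\cl(I)$ exactly when it is not stored, which we look up in a global array. Each elementary step below costs $O(r+1)$.

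\smallskip
\emph{Scanning.}
In each list that we use, every element has a pointer, in each direction, to the nearest element not parallel to it. These pointers are computed by comparing neighbours. When we scan a list for a segment $e$ and meet an element parallel to $e$, we follow its pointer. So at least every second element visited is not parallel to $e$.

Call a compatible pair \emph{easy} if its earlier member is legal, or if its members have the same left endpoint. Two segments of $G$ in either position never cross. Hence scanning $C$ in the order $\prec$ from each of its elements finds the easy pairs in a number of steps linear in $|C|$ and their number.

\smallskip
\emph{Exploring a sector.}
The edges of $I$ at a point $v$ divide the directions around $v$ into \emph{sectors}. The vertical line through $v$ cuts a sector into at most three pieces. A \emph{fan} is the list, in angular order, of the illegal segments $vx$ that lie in one piece and have $x$ in one component of $(P,I)$. Segments from $v$ to different components not containing $v$ can be added to $I$ together without creating a circuit. So a sector has at most $3(\kappa+1)$ fans, and the stored data yield all fans in $O(\kappa+1)$ steps per element.

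The members of a fan crossed by a free segment $e$ are consecutive. To see this, let $vx_1,vx_2,vx_3$ occur in this order, and suppose that $e$ crosses $vx_1$ and $vx_3$, at $z_1$ and $z_3$, but does not cross $vx_2$. Then $x_2$ is inside the triangle $vz_1z_3$ and $x_1$ is outside it. A path of $I$ from $x_2$ to $x_1$ cannot cross a side of this triangle, since the sides lie on free segments. It cannot leave through $v$, since the angle at $v$ lies within a sector. This is a contradiction.

To \emph{explore} a sector for $e$, we scan each of its fans from both ends, stopping at a member that crosses $e$ and is not parallel to it. This finds all illegal segments in the sector that are compatible with $e$, in a number of steps linear in $\kappa+1$ and their number.

\smallskip
\emph{The search.}
We associate with each $h\in C$ the sectors containing it at its two ends. In addition, suppose that $h$ is the flip of an illegal $f$, and that $v$ is an end of $f$ at which both sides of $Q(f)$ lie in $\cl(I)$. Then we also associate with $h$ the sector at $v$ containing $f$.

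This adds at most one sector on each side of $h=yz$. Indeed, the sector is determined by $h$ and $v$. If two points $v\neq v'$ on the same side qualified, the triangles $vyz$ and $v'yz$ would both be empty. Then $vy$ would cross $v'z$, or $vz$ would cross $v'y$, and Lemma~\ref{lem:cross} would give $h\in\cl(I)$.

We start with the easy pairs. For every pair $\{e,h\}$ found, we explore for $e$ all sectors associated with $h$, and vice versa. No sector is explored twice for the same $e$; the marks needed for this are kept in global arrays and erased afterwards. Each pair triggers at most eight explorations and is found $O(1)$ times. This gives the time bound.

\smallskip
\emph{Completeness.}
We show that every compatible pair $\{e,f\}\subseteq C$ is found, by downward induction on the weight of $T(I+e+f)$. We may assume that the pair is not easy. So $f=ab$, say, is illegal, and both ends of $e$ are to the right of its left endpoint $a$.

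The segment $e$ is $(I+f)$-free and later than the three edges of $Q(f)$ at $a$, so it crosses none of them. Hence it does not enter $Q(f)$. It follows that $e$ crosses no partner of $f$, and that $f$ is movable in $T(I+e+f)$ with the same quadrilateral.

Since $f\notin\cl(I+e)$ and $K_4$ is a circuit, some partner $h$ of $f$ is outside $\cl(I+e)$. Choose $h$ to be a side of $Q(f)$ if possible. Then $h\in C$, and $h$ is compatible with $e$. Flipping $f$ in $T(I+e+f)$ gives a heavier triangulation containing $I+e+h$. By induction, $\{e,h\}$ is found.

It remains to show that a sector containing $f$ is associated with $h$. If $h$ is a side, then $h$ and $f$ lie in the same sector at their common end. Otherwise $h$ is the flip of $f$, and all four sides are in $\cl(I+e)$. A side outside $\cl(I)$ is then equal to $e$ or lies in a circuit through $e$. So its ends lie in a rigid subgraph of $I+e$ containing $e$. If there were two such sides, one rigid subgraph of $I+e$ would contain three vertices of $Q(f)$. Then $\cl(I+e)$ would contain a diagonal, which is false. So at most one side is outside $\cl(I)$, and at one end of $f$ both sides are in $\cl(I)$, as required.
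\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:apex}]
Let $f=ab$ with left endpoint $a$, and fix a side of $f$. Call a point $c$ on this side \emph{open} if it lies to the right of $a$, and the triangle $abc$ is empty and is entered by no edge of $J$. The \emph{angle} of $c$ is $\angle abc$.

We claim that the apex is the open point of smallest angle, and is undefined if no point is open. A defined apex is clearly open. Let $c$ be open, and let $abd$ be the triangle of $T(J+f)$ on this side, with $d\ne c$. Both triangles are empty, so $bc$ crosses $ad$ or $ac$ crosses $bd$. The segments $ac$ and $bc$ are $(J+f)$-free. The first case is impossible because $ad\prec bc$. In the second case $ac\prec bd$, so $d$ is to the right of $a$, and $d$ has a smaller angle than $c$. This proves the claim.

Let $\alpha$ be the apex for $J$. If $\alpha$ is undefined, or $e$ does not enter $\Delta=ab\alpha$, nothing changes. If $e$ enters $\Delta$ from $b$, it enters the triangle of every open point, and the apex becomes undefined.

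Otherwise $e$ crosses $b\alpha$ at a point $z$, and either crosses $a\alpha$ or ends at $a$. Let $y$ be the end of $e$ separated from $a$ by the line $b\alpha$. Turn a ray about $b$ from $\alpha$ towards $y$, and let $c$ be the first point of $P-b$ that it meets in the closed triangle $bzy$. Let $R$ be the part of this triangle that has been swept. It contains no points of $P$ except $b$ and $c$. No edge of $J$ crosses $bz$ or $e$, so no edge of $J$ enters $R$.

Points of smaller angle than $\alpha$ are not open. The points passed by the ray before $c$, including $\alpha$, are hidden from $b$ by $e$. So if $c$ is not on the chosen side of $f$, the new apex is undefined. Suppose that it is. Since $b$, $z$ and $y$ lie on the same side of the line $a\alpha$, the point $c$ lies in the angle $\angle ba\alpha$, and hence to the right of $a$. The points $a,b,c$ lie in one closed half-plane bounded by the line of $e$. So $ac$ meets $bz$, the triangle $abc$ lies in $\Delta\cup R$, and $e$ does not enter it. Thus $c$ is the new apex.

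The point $c$ depends only on $b,e,y$ and $\alpha$. For fixed $b,e,y$, one pass through the angular order around $b$ finds it for all $\alpha$. So the whole table is built in $O(n^4)$ time.
\end{proof}

\begin{thm}\label{thm:main}
The $N$ $F$-constrained non-crossing Laman frameworks on $P$ can be reported without repetitions, using $O(n^5)$ space,
\begin{itemize}
\item[(a)] deterministically in $O(N+n^4)$ time on a real RAM;
\item[(b)] in $O(N+n^4)$ time, with probability $1-O(1/(n+N))$, on a word RAM with words of at least $c\log(n+N)$ bits, where $c$ is an absolute constant;
\item[(c)] deterministically in $O(nN+n^5)$ time on a word RAM with $O(\log n)$-bit words, each framework being written in full.
\end{itemize}
\end{thm}
\begin{proof}
Correctness follows from Theorem~\ref{thm:partition} and Fact~\ref{fact:child}. At the root we compute $T(F)$ from its definition, the apexes from the claim in the proof of Lemma~\ref{lem:apex}, and $B$ and its tableau by Gaussian elimination. All this takes $O(n^4)$ operations.

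\smallskip
\emph{Building the children.}
Consider Step~3 at a node $A$. For an illegal $e$, let $d_e$ be the number of columns compatible with $e$. The sum of $d_e+1$ over all $e$ is $O(s)$. We run through the sorted lists of $A$, and append each row to the lists of every $e$, and each column to the lists of those $e$ that are compatible with it. This gives sorted lists for all children in $O((r+1)s)$ time.

Now fix $e$. Lemma~\ref{lem:apex}, applied to $e_A$, decides in $O(1)$ time whether $A+e$ is a child. If it is, the same lemma updates the apexes of each illegal segment compatible with $e$, and decides whether that segment lies in $T(I+e)$. A legal segment lies in $T(I+e)$ exactly when it does not cross $e$. Component labels and clockwise edges are updated by comparison with $e$, in $O(1)$ time each.

Copy the tableau on $e$ and the columns compatible with $e$. Pivot $e$ into the base and remove its row. Then, as long as some row is not in $T(I+e)$, pivot it with a column in $T(I+e)$. Such a column exists because $T(I+e)$ has full rank. By Lemma~\ref{lem:cell}(a) there are at most $\kappa$ such rows. Finally remove the columns outside $G(A+e)$, using Fact~\ref{fact:child}. Remove the zero rows too, and add them and $e$ to the current output set until the call returns. Edges forced at $A$ remain forced at $A+e$, since $(I+e)\cup G(A+e)\subseteq I\cup G$. This child costs $O((\kappa+1)(r+1)(d_e+1))$.

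\smallskip
\emph{Total cost.}
By Lemmas~\ref{lem:bases} and~\ref{lem:pairs}, the node $A$ costs
\[
O\big(|\mathcal B(A)|+(\kappa+1)^3(r+1)s\big).
\]
By Theorems~\ref{thm:partition} and~\ref{thm:count}, these costs sum to $O(N)$. The search tree has depth $O(n)$, and each level uses $O(n^4)$ space. It remains to implement the arithmetic.

\smallskip
(a) If $P$ is generic, as in \cite{AKOST2}, we use its own rigidity matrix. Otherwise we substitute numbers for the $2n$ indeterminate coordinates as follows. Every non-zero minor is an integer polynomial of degree less than $2n$, whose coefficients have absolute sum at most $8^{2n}$. Let $D$ be the least power of two with $D\ge2n$, let $\tau=2\cdot8^{2n}$, and give the $j$th indeterminate the value $\tau^{D^j}$. Distinct monomials become distinct powers of $\tau$, so no non-zero minor vanishes. Repeated squaring computes these values in $O(n\log n)$ operations.

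\smallskip
(b) Let $w$ be the word length and $b=\min\{\lfloor w/2\rfloor,\lceil40n\log_2n\rceil\}$. Since $n+N\le n^{5n}$, we have $2^b\ge(n+N)^8$ if $c$ is large enough. Choose a random $b$-bit prime, using $O(b^3)$ word operations with failure probability at most $2^{-b}$. Give the indeterminates random values modulo this prime. Divisions are needed only for $O(n)$ inversions at the root. Afterwards we multiply the whole tableau by the pivot entry at each pivot, which removes the divisions and does not change the matroid.

The numbers affect the algorithm only through zero tests. The run over the indeterminates makes $O(N+n^4)$ such tests, each equivalent to the vanishing of certain minors of the rigidity matrix. Zero minors remain zero after substitution. A fixed non-zero minor becomes zero with probability $O(nb/2^b)$. Indeed, a non-zero coefficient has at most $6n$ prime factors, and if the prime is not one of them the Schwartz--Zippel lemma \cite{Sch} applies. By the union bound, the two runs coincide with probability $1-O(1/(n+N))$.

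\smallskip
(c) Apart from the initialization, every zero test concerns a minor of bounded order of the current tableau. It therefore asks whether a graph differing from the current base in $O(1)$ edges is a Laman graph. The pebble game \cite{JH,LS} maintains an independent set under deletion of an edge, and under insertion of an edge or detection of its dependence, in $O(n)$ time per operation. We use it to find and maintain the current base, and store no numerical entries. Each pivot becomes an exchange, which is undone on return, and each zero test takes $O(n)$ time. Writing a framework also takes $O(n)$ time.
\end{proof}

\section{Conclusions}

Constrained non-crossing Laman frameworks can be enumerated in constant amortized time each, for every point set in general position and every set of prescribed bars. Three questions remain open. Our constant bound needs either exact arithmetic or randomization, and we do not know whether it can be achieved deterministically with $O(\log n)$-bit words. The bound is amortized, and we do not know how to list the frameworks with a single edge exchange and constant worst-case delay between consecutive outputs. Finally, we do not know whether the same running time is possible in $O(n^2)$ space.

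\small
\begin{thebibliography}{99}

\bibitem{AF}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.}, 65:21--46, 1996.

\bibitem{AKOST1}
D.~Avis, N.~Katoh, M.~Ohsaki, I.~Streinu, and S.~Tanigawa.
Enumerating non-crossing minimally rigid frameworks.
\emph{Graphs Combin.}, 23(Suppl.):117--134, 2007.

\bibitem{AKOST2}
D.~Avis, N.~Katoh, M.~Ohsaki, I.~Streinu, and S.~Tanigawa.
Enumerating constrained non-crossing minimally rigid frameworks.
\emph{Discrete Comput. Geom.}, 40:31--46, 2008. arXiv:math/0608102.

\bibitem{Bes}
S.~Bespamyatnikh.
An efficient algorithm for enumeration of triangulations.
\emph{Comput. Geom.}, 23:271--279, 2002.

\bibitem{GSS}
J.~Graver, B.~Servatius, and H.~Servatius.
\emph{Combinatorial Rigidity}.
American Mathematical Society, 1993.

\bibitem{JH}
D.~J. Jacobs and B.~Hendrickson.
An algorithm for two-dimensional rigidity percolation: the pebble game.
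\emph{J. Comput. Phys.}, 137:346--365, 1997.

\bibitem{KT}
N.~Katoh and S.~Tanigawa.
Fast enumeration algorithms for non-crossing geometric graphs.
\emph{Discrete Comput. Geom.}, 42:443--468, 2009.

\bibitem{Laman}
G.~Laman.
On graphs and rigidity of plane skeletal structures.
\emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{LS}
A.~Lee and I.~Streinu.
Pebble game algorithms and sparse graphs.
\emph{Discrete Math.}, 308:1425--1437, 2008.

\bibitem{OW}
M.~H. Overmars and E.~Welzl.
New methods for computing visibility graphs.
In \emph{Proc. 4th Symposium on Computational Geometry}, 164--171, 1988.

\bibitem{Sch}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27:701--717, 1980.

\bibitem{STU}
A.~Shioura, A.~Tamura, and T.~Uno.
An optimal algorithm for scanning all spanning trees of undirected graphs.
\emph{SIAM J. Comput.}, 26:678--692, 1997.

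\bibitem{Uno99}
T.~Uno.
A new approach for speeding up enumeration algorithms and its application for matroid bases.
In \emph{Proc. COCOON}, 1999. Earlier version in \emph{Proc. ISAAC}, LNCS 1533, 1998.

\bibitem{Uno15}
T.~Uno.
Constant time enumeration by amortization.
In \emph{Proc. WADS}, 2015. Preprint: A new approach to efficient enumeration by push-out amortization, arXiv:1407.3857.

\end{thebibliography}

\end{document}
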